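# Absence of a linear term in the single-hole bandwidth of the $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the single-hole bandwidth $W$ of the isotropic spin-$\frac12$ $t$-$J$ model on the square lattice satisfies $W/t\to0$ as $t/J\to0$, with the infinite-system limit taken first. At every momentum the energy differs from that of a static hole by $o(t)$. This proves the conjecture that the term linear in $t$, present on finite clusters, vanishes in the bulk. It also shows that the law $W\approx t$ found with the hopping basis cannot persist to small $t/J$. No gap, anisotropy or spin-wave approximation is assumed. The proof combines the Marshall sign rule with a recent computer-assisted proof of Néel order; the main step is to show that the order near a hole remains aligned over all length scales.

## I. Introduction

The motion of one hole in an antiferromagnet is the simplest problem raised by the strong-correlation picture of the cuprates [1,2]. The usual model is

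$$H=-t\sum_{i,\delta,\sigma}c^\dagger_{i+\delta,\sigma}c_{i,\sigma}+J\sum_{\langle ij\rangle}\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\right),\tag{1}$$

with double occupancy excluded and $t,J>0$. We take $L^2-1$ electrons on an $L\times L$ torus with $L$ even. The lowest energy at momentum $\mathbf k$ is $E(\mathbf k)$, and $W=\max E(\mathbf k)-\min E(\mathbf k)$.

The bandwidth has been studied by exact diagonalization [3], restricted bases [4–6], Monte Carlo methods [7,8], spin-wave and related expansions [9,10], and series about the Ising limit [11]. Using Trugman's hopping basis, Elrick and Jacobs [5] found $W\approx2J$ for $t/J>2$ and $W\approx t$ for $0.1\le t/J<2$. A term linear in $t$ is present on finite clusters, and Barnes and Kovarik [7] gave Monte Carlo support to the conjecture that it vanishes in the bulk. Spin-wave theory has no such term, but it assumes that the only low-energy excitations near the hole are magnons.

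We know of no proof for the model (1). Symmetry does not settle the question, since in a dimerized antiferromagnet a hole crosses its dimer at first order in $t$. Nor is there a gap on which to base perturbation theory. This paper proves the following.

**Theorem.** *Let $JE_v$ be the one-hole ground-state energy at $t=0$. For every $\epsilon>0$ there are $C_\epsilon$ and $L_\epsilon$ such that, for all even $L\ge L_\epsilon$, all $t,J>0$ and all $\mathbf k$,*

$$-\epsilon t-C_\epsilon t^2/J\le E(\mathbf k)-JE_v\le\epsilon t.\tag{2}$$

*In particular,* $\displaystyle\lim_{t/J\to0}\limsup_{L\to\infty}W/t=0$.

One input is computer-assisted: the certificate for Néel order of Chadha *et al.* [12], which we state in Section IV and have not rechecked. The rest is analytic.

Section II reduces the theorem to an orthogonality statement for a static hole. Section III gives a quantitative sign rule, Section IV shows that low-energy states are ordered in every large square, and Section V shows that the direction of the order converges as the square grows. Section VI completes the proof.

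## II. Static Hole

The undoped Hamiltonian, in units of $J$, is $H_0=-\sum_{\langle ij\rangle}\Pi_{ij}$, where $\Pi_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$ projects on the singlet. Its ground-state energy is $E_0$, and we call $\langle H_0\rangle-E_0$ the *excess* of a state.

Fix the sites $x=(0,0)$ and $y=(-1,0)$. When the hole is on one of them, the other carries a spin, which we label $s$. Both cases are then described on one space of $L^2-1$ spins, by Hamiltonians $H_1$ (hole at $x$) and $H_2$ (hole at $y$). These differ only in the three bonds of $s$, and both have ground-state energy $E_v$. The hop across the bond is, up to sign, the identity on this space. Put

$$q_a(\Psi)=\langle\Psi|H_a-E_v|\Psi\rangle,\qquad a=1,2.$$

We omit the index when either value will do.

**Proposition 1.** *For every $\epsilon>0$ there is $\delta>0$ such that, for all large $L$, unit vectors with $q_1(\Psi)\le\delta$ and $q_2(\Phi)\le\delta$ satisfy $|\langle\Phi|\Psi\rangle|\le\epsilon$.*

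We use three facts. First, filling the hole with an up spin gives a state of excess at most $q+4$.

Second, $q(O\Psi)\le C_O(\|\Psi\|^2+q(\Psi))$ for a local operator $O$, as one sees by removing the bonds that meet $O$. By the Schwarz inequality, matrix elements of $[H_a,O]$ between vectors with $q\to0$ therefore tend to zero. The same holds for $H_0$ plus a bounded perturbation.

Third, let $\eta_j=\pm1$ on the two sublattices. Gaussian domination [13] states that, for any real field $h$ and any spin component $\alpha$,

$$H_0-E_0\ge X(h)-\tfrac12\|\nabla h\|^2,\qquad X(h)=\sum_{\langle ij\rangle}(h_i-h_j)(\eta_iS^\alpha_i-\eta_jS^\alpha_j).\tag{3}$$

For a square $B$, define the order parameter in terms of Pauli matrices by

$$\mathbf N_B=|B|^{-1}\sum_{j\in B}\eta_j\boldsymbol\sigma_j .$$

Squared norms of vector quantities are summed over components. Unless stated otherwise, squares have side a power of two and lie in the quadrant $j_1,j_2\ge1$, so they avoid $x$ and $y$.

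Optimize (3) over $h$ and apply the Poincaré inequality, which is scale invariant in two dimensions. For pairs of adjacent equal squares, each site belonging to a bounded number of pairs, this gives

$$\sum_{(B,B')}|\langle\mathbf N_B\rangle-\langle\mathbf N_{B'}\rangle|^2\le C(1+q).\tag{4}$$

Constants $C$ do not depend on $L$, on the state, or on the sizes of the squares.

## III. Marshall Signs

Choose a spin axis $e$. In the Marshall basis [14] for this axis, every $\Pi_{ij}$ in $H_a$ has nonnegative entries, with entry $\frac12$ for the exchange of antiparallel neighbors. The spin $s$ belongs to opposite sublattices in $H_1$ and $H_2$, so *the two Marshall bases differ by the sign $\sigma_s^e$*. This is the sign underlying the phase strings of Ref. [15].

In the basis for $H_a$, write $\Psi=u|\Psi|$, where $|\Psi|$ is the entrywise modulus and $u$ is a phase. Put $\Psi_p=u^p|\Psi|$. Since $1-\cos p\alpha\le p^2(1-\cos\alpha)$,

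$$q(|\Psi|)\le q(\Psi),\qquad q(\Psi_p)\le p^2q(\Psi)\quad(p=1,2,\dots).\tag{5}$$

For a unit vector $\Psi$ and an operator $O$ with nonnegative entries, define

$$\Delta(O)=\big\langle|\Psi|,O|\Psi|\big\rangle-\operatorname{Re}\langle\Psi,O\Psi\rangle .$$

This is nonnegative and increasing in the entries of $O$.

**Lemma 1.** *Let $O$ act on a connected set of $n$ sites and have entries in $[0,1]$. Suppose each nonzero entry joins configurations at most $d$ exchanges apart within that set, with $d\ge1$. Then for $0<\tau\le1$,*

$$\Delta(O)\le(2d/\tau)^dq+2\|O\|(4n\tau+\sqrt q).$$

*Proof.* Let $U=e^{-\tau(H_a-E_v)}$, and define $U'$ in the same way after deleting the bonds that meet the set. Both are contractions with nonnegative entries, and $\|U-U'\|\le4n\tau$.

Restore only the bonds inside the set. They commute with $U'$, and expanding their exponential gives the entrywise bound $U\ge(\tau/2d)^dOU'$. Hence

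$$\Delta(OU')\le(2d/\tau)^d\Delta(U)\le(2d/\tau)^d\,\tau q,$$

because $\Delta(U)\le1-\langle\Psi,U\Psi\rangle$. Finally, $U'$ moves each of $\Psi$ and $|\Psi|$ by at most $4n\tau+\sqrt q$. ∎

Apply this to matrix units, for which also $|\langle\Psi,O\Psi\rangle|\le\langle|\Psi|,O|\Psi|\rangle$. For any fixed local $O$ that conserves the total spin along $e$, we obtain

$$\langle\Psi,O\Psi\rangle-\big\langle|\Psi|,O|\Psi|\big\rangle\to0\quad\text{as }q\to0,\tag{6}$$

uniformly in $L$ and in the position of $O$.

## IV. Néel Order

Let $\theta$ be reflection in a line bisecting bonds, combined with time reversal. It is antilinear and sends $\mathbf S_j$ to minus the mirror spin.

**The certificate of Ref. [12].** Let $\omega$ be a state of the infinite undoped lattice, invariant under lattice symmetries, spin rotations and time reversal. Suppose that:

1. $\omega([H_0,O])=0$ and $\omega(O^\dagger[H_0,O])\ge0$ for local $O$, and the energy per site is minimal.
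2. Products of raising and lowering operators have expectations of the Marshall sign.
3. $\omega(A\,\theta A)\ge0$ for local $A$ on one side of the line.
4. The static susceptibility is at most $(4+2\cos k_x+2\cos k_y)^{-1}$ for $\mathbf k\ne(\pi,\pi)$.

Then the structure factor of one spin component has weight at least $7.63\times10^{-4}$ at $(\pi,\pi)$.

Ref. [12] states its conclusion for the limit of torus ground states. We use it in the form in which it is derived: properties 1–4 and the symmetries are the constraints from which Eqs. (16), (20) and (26) of that paper follow. With $m=0.06$, it implies $\omega(\mathbf N_b^2)>2m^2$ for every square $b$.

A hole might in principle select a different ground state from the torus limit. We must therefore verify properties 1–4 for states containing a hole. The third needs a separate argument.

**Lemma 2.** *Fix a local $A$ on the left of the line. In states of bounded excess, the mean of $\operatorname{Re}\langle A\,\theta A\rangle$ over translations by the vectors of a square of side $R\le L$ is at least $-o(1)$ as $R\to\infty$.*

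*Proof.* **(a)** Consider a sequence of Hamiltonians $\tilde H=H_0+V+\theta V$ on growing tori. Here $V$ is Hermitian, uniformly bounded and supported on the left half, and its commutator with each fixed local operator tends to zero. We claim that $\liminf\operatorname{Re}\langle A\,\theta A\rangle\ge0$ for unit vectors whose energy above the ground state of $\tilde H$ tends to zero.

Up to a constant,

$$H_0=H_L+\theta H_L-\sum_SS\,\theta S,$$

where $S$ runs over the spin components on the boundary of the left half. As in Refs. [13,16], identify vectors with matrices $M$ so that $A\,\theta B$ acts by $M\mapsto AMB^\dagger$.

The Hermitian and anti-Hermitian parts of $M$ contribute separately to the energy and to $\operatorname{Re}\langle A\,\theta A\rangle$, so we may take $M$ Hermitian. Write $M=M_+-M_-$ with $M_\pm\ge0$ and $M_+M_-=0$. The cross term in the energy is $2\sum_S\operatorname{Tr}M_+SM_-S\ge0$. Thus the energies of $M_\pm$ above the ground state also tend to zero.

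Along a subsequence, define a positive semidefinite form on local left operators by

$$(A,B)=\lim\operatorname{Tr}M_+AM_-B^\dagger .$$

Its null space $\mathcal B$ contains $1$. It suffices to show that $\mathcal B$ contains every local left operator, since the cross terms in $\langle A\,\theta A\rangle$ then vanish and the others are nonnegative. Let $A\in\mathcal B$.

*Left multiplication.* Let $U(\tau)$ be the semigroup of $\tilde H$ minus its ground-state energy, and let $U'(\tau)$ omit one term $S\,\theta S$. Both preserve positive matrices. Put $Y=AM_-A^\dagger$. Since $U(\tau)M_+-M_+\to0$, Duhamel's formula gives

$$0=\lim\langle M_+,U(\tau)Y\rangle\ge\limsup\int_0^\tau\langle M_+,(S\,\theta S)U'(\tau')Y\rangle\,d\tau'.$$

The energy of $Y$ is bounded, so $\|U'(\tau')Y-Y\|\le C\sqrt{\tau'}$. Dividing by $\tau$ and letting $\tau\to0$ gives $SA\in\mathcal B$.

*Right multiplication.* The matrix element of $[H_0,A\,\theta A]$ between $M_+$ and $M_-$ tends to zero. Its terms with a factor in $\mathcal B$ vanish by the Schwarz inequality. What remains is $\sum(AS,AS)$, summed over the $S$ that meet $A$. Hence $AS\in\mathcal B$ for these $S$, and $AS=SA$ for the others.

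*Commutation.* The matrix element of $[H_0,[H_0,A\,\theta A]]$ also tends to zero. Every term has a factor in $\mathcal B$ except $2A'\theta A'$, where $A'=[H_L,A]$. Hence $A'\in\mathcal B$.

The local operators $Z$ with $Z\mathcal B\subset\mathcal B$ therefore form an algebra that contains the boundary spins and is invariant under $[H_L,\cdot\,]$. Suppose it contains all spins up to some column, and let $j$ lie in that column. Commuting $\mathbf S_j$ with $H_L$ shows that it contains $\mathbf S_j\times\mathbf S_{j'}$, where $j'$ is the neighbor in the next column. Anticommuting with components of $\mathbf S_j$ then gives $\mathbf S_{j'}$. By induction the algebra contains every local left operator, and so does $\mathcal B$.

**(b)** Let $Y_Q$ be the mean, over a square $Q$ of translations, of the Hermitian part of $A\,\theta A$. Fix $\lambda>0$, and let $E_0+\mathcal E(\ell)$ be the ground-state energy of $H_0+\lambda Y_Q$ when $Q$ has side $\ell$.

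The function $\mathcal E$ is bounded. Also $\mathcal E(2\ell)\ge\mathcal E(\ell)$, because $Y_Q$ is the mean of the operators for the four quarters of $Q$. As $R\to\infty$ we can therefore choose $\ell<\ell'\le R$ with

$$\ell\to\infty,\qquad\ell'/\ell\to\infty,\qquad\mathcal E(\ell')-\mathcal E(\ell)\to0.$$

Take a ground state for a square $Q'$ of side $\ell'$. Up to $o(1)$ in norm, $Y_{Q'}$ is the mean of $Y_Q$ over squares $Q$ of side $\ell$ centered in $Q'$. For all but a vanishing fraction of these squares, the state thus lies within $o(1)$ of the ground-state energy of $H_0+\lambda Y_Q$.

That Hamiltonian is within $O(1/\ell)$ in norm of one of the type in (a), reflected about the center of $Q$. Hence $\langle Y_{Q'}\rangle\ge-o(1)$, and so $\mathcal E(R)\ge\mathcal E(\ell')\ge-o(1)$.

A state of excess at most $C$ consequently has $\lambda\langle Y_Q\rangle\ge-C-o(1)$ for a square of side $R$. Let $\lambda\to\infty$. ∎

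**Lemma 3.** *Fix $\ell$. If $q(\Psi)$ is small enough and the square $B$ is large enough, the mean of $\|\mathbf N_b\Psi\|^2$ over the partition of $B$ into squares $b$ of side $\ell$ is at least $m^2$.*

*Proof.* Suppose this fails along a sequence with $q\to0$ and $|B|\to\infty$. Average the states over translations in $B$, and take a subsequential limit $\omega$.

The inequalities in property 1 follow from $q\to0$. A translation-invariant state satisfying them has minimal energy per site [17]. Equation (6) gives property 2 for products that conserve the spin along the axis, and Lemma 2 gives the real part of property 3.

For property 4, take a local $G$ and a finitely supported $h$. For small $\varepsilon$, the operators

$$K_\pm=\frac{(1-\varepsilon^2G^\dagger G)^{1/2}\pm\varepsilon G}{\sqrt2}$$

define a two-outcome measurement. Perform it at each point of a widely spaced periodic array in $B$. For each list of outcomes, apply (3) with the field that produces the corresponding translates of $\pm\varepsilon X(h)$.

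Average over the outcomes and over the position of the array. The initial excess is bounded and is shared among a diverging number of points, so it drops out:

$$\sum_\pm\omega(K_\pm^\dagger[H_0,K_\pm])\ge\varepsilon\sum_\pm\pm\,\omega(K_\pm^\dagger XK_\pm)-\tfrac12\varepsilon^2\|\nabla h\|^2.$$

At order $\varepsilon^2$ this reads

$$\omega(G^\dagger[H_0,G])\ge2\operatorname{Re}\omega(XG)-\tfrac12\|\nabla h\|^2.\tag{7}$$

Now average $\omega$ over the point group, spin rotations and time reversal. The preceding statements hold for all axes and lines and are linear in $\omega$, so they survive. The averaging removes the nonconserving products in property 2 and the imaginary part in property 3.

In the representation built on $\omega$, with cyclic vector $\Omega$ and Hamiltonian $\hat H\ge0$, the vectors $G\Omega$ form a core. Thus (7) gives

$$\langle X\Omega,\hat H^{-1}X\Omega\rangle\le\tfrac12\|\nabla h\|^2,$$

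with no weight at zero energy. Its Fourier transform is property 4.

The certificate therefore applies to $\omega$. But a large square of side $\ell'$ is a union of squares $b$ up to a fraction $O(\ell/\ell')$. By convexity, our supposition bounds its squared order parameter by $m^2+O(\ell/\ell')$, a contradiction. ∎

## V. Order Near the Hole

Lemma 3 does not fix the direction of the order. In two dimensions, a rotation spread over many length scales costs very little energy, so (4) does not exclude it. We exclude it by raising the phase of the wavefunction to a power. This multiplies the rotation angle, while (5) keeps the energy small.

We first need states in which the order parameters have sharp values.

**Lemma 4.** *Take $M$ disjoint squares of side $\ell$, and $1\le\gamma\le\ell^2$. For each unit $\Psi$ there is a random unit vector $\phi$ with*

$$\mathbb E\,q(\phi)\le q(\Psi)+CM\gamma/\ell^2,\qquad\mathbb E\,\|(\mathbf N_B-\langle\mathbf N_B\rangle_\phi)\phi\|^2\le C/\gamma$$

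*for each of the squares $B$. The mean state of $\phi$ is obtained from $\Psi$ by random single-spin rotations of root-mean-square angle at most $C\sqrt\gamma/\ell^2$.*

*Proof.* Measure one component of all the $\mathbf N_B$, using the operators

$$\prod_B(2\gamma/\pi)^{1/4}e^{-\gamma(N_B^\alpha-\xi_B)^2}.$$

The mean of $\|(N_B^\alpha-\xi_B)\phi\|^2$ is $1/4\gamma$. Averaged over the outcomes $\xi$, the measurement is conjugation by $\exp(i\sum_B\vartheta_BN_B^\alpha)$, with independent centered Gaussians $\vartheta_B$ of variance $\gamma$. This changes the mean of each of the $O(M\ell^2)$ affected bonds by $O(\gamma/\ell^4)$.

Repeat for the other two components. The later rotations change the earlier components by $O(\sqrt\gamma/\ell^2)$, which is within the stated error. ∎

Take $\gamma=\ell$, apply (4) to $\phi$, and undo the small rotations. For $q(\Psi)\le1$ and $M$ disjoint squares $B$ of side $2\ell$, with quarters $b$, this gives

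$$\sum_B\sum_{b\subset B}\|(\mathbf N_b-\mathbf N_B)\Psi\|^2\le C(1+M/\ell).\tag{8}$$

Let $\mathbf g$ be a smooth, compactly supported function on $\mathbb R^3$ with $\mathbf g(\mathbf v)=\mathbf v/|\mathbf v|$ for $m/4\le|\mathbf v|\le2$. Define $\mathbf g(\mathbf N)$ by substituting $e^{i\mathbf p\cdot\mathbf N}$ in its Fourier integral. This operator is Lipschitz in $\mathbf N$, and

$$\|(\mathbf g(\mathbf N)-\mathbf g(\mathbf v))\phi\|\le C\|(\mathbf N-\mathbf v)\phi\|.$$

Write $\mathbf N_n$ for the order parameter of $[1,2^n]^2$, and $\mathbf g_n=\mathbf g(\mathbf N_n)$.

**Proposition 2.** *Let $n$ be large, $n<n'\le1.05n$ and $L\ge2^{n'+1}$. Every unit vector with $q(\Psi)\le2^{-n}$ satisfies*

$$\|(\mathbf g_n-\mathbf g_{n'})\Psi\|\le Cn^{-1/4},\qquad\operatorname{Re}\langle\mathbf N_n\Psi,\mathbf g_n\Psi\rangle\ge m/5.$$

*Proof.* **Step 1: sharp values.** Put $K=\lfloor0.95n\rfloor$ and $r=2^K$. Divide $[1,2^{n'}]^2$ into boxes of side $r$. There are at most $r^{1/4}$ boxes, and $[1,2^n]^2$ is at least $r^{0.05}$ boxes wide.

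Apply Lemma 4 with $\gamma=r$. With probability $1-O(r^{-1/4})$,

$$q(\phi)\le r^{-1/2},\qquad\|(\mathbf N_B-\mathbf v_B)\phi\|\le r^{-1/4}\ \text{ for every box }B,\tag{9}$$

where $\mathbf v_B=\langle\mathbf N_B\rangle_\phi$. Fix such a $\phi$.

For each of the three coordinate axes, form the vectors $\phi_p$ of Section III, with $0\le p\le p_*=\lceil K^{3/4}\rceil$. By (5), $q(\phi_p)\le r^{-1/3}$.

**Step 2: good boxes.** For a vector $\psi$ and the partition of a box $B$ into squares $b$ of side $\ell$, put

$$D_\ell=\operatorname{mean}_b\|(\mathbf N_b-\mathbf N_B)\psi\|^2=\operatorname{mean}_b\|\mathbf N_b\psi\|^2-\|\mathbf N_B\psi\|^2 .$$

This telescopes into one term for each dyadic side $\ell'$ with $\ell\le\ell'<r$. By (8), that term is at most $C(\ell'^2/r^2+1/\ell')$. For $\ell'\ge r^{3/4}$, (8) also bounds its sum over all boxes by $C$.

Call $B$ *good* if the following hold for every $\psi=\phi_p$ and all three axes:

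- The terms with $\ell'\ge r^{3/4}$ total at most $1/K$.
- $\langle\mathbf N_B\rangle_\psi$ differs from its value in each adjacent box by at most $10^{-3}m$.

By the last bound and (4), at most $CK^3$ boxes are not good. In a good box,

$$D_\ell\le C/\ell\qquad(\ell\le K).\tag{10}$$

Choose a fixed $\ell$ with $C/\ell\le m^2/2$. Lemma 3, (9) and (10) then give $|\mathbf v_B|\ge m/2$ in every good box.

**Step 3: phases within a box.** Fix an axis, say the third, and a good box. The operator $N_B^+=(N_B^1+iN_B^2)/2$ has nonnegative entries in the Marshall basis. Put

$$f_p=N_B^+\phi_p,\qquad z_p=\langle\phi_p,f_p\rangle,\qquad\zeta=K^{-0.9}.$$

Entrywise, $|f_p|\le f_0$.

Take a dyadic $\ell$ within a factor two of $K^{0.9}$. Two sites in a square of side $\ell$ are joined by a path of at most $2\ell$ sites, and a spin flip can be moved between them by at most $2\ell$ exchanges. Apply Lemma 1 to $\phi_p$ with $\tau=K^{-3}$. The factor $(2d/\tau)^d\le\exp(CK^{0.9}\log K)$ is overwhelmed by $q\le2^{-K/3}$, so

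$$\|N_b^+\phi_0\|^2-\|N_b^+\phi_p\|^2\le1/K.$$

Combining this with (10) and convexity gives

$$\|f_0\|^2-\|f_p\|^2\le C\zeta.\tag{11}$$

For each configuration with $f_0>0$, the ratio $f_p/f_0$ is the mean of $u^p$ under a probability distribution that does not depend on $p$. The Schwarz inequality for the covariance of $u^p$ and $u$ gives

$$|f_0f_{p+1}-f_pf_1|\le(f_0^2-|f_p|^2)^{1/2}(f_0^2-|f_1|^2)^{1/2}.$$

Also $\big||f_1|^2f_p/f_0-|f_1|f_p\big|\le f_0^2-|f_1|^2$. By (11), therefore, $\bar f_1f_{p+1}=|f_1|f_p$ up to an error whose absolute sum over configurations is $O(\zeta)$.

Multiply by $\bar u^p$ and sum over configurations. By (9), $f_1=z_1\phi+O(r^{-1/4})$ in norm, and we obtain

$$\bar z_1z_{p+1}=|z_1|z_p+O(\zeta)\qquad(p<p_*).\tag{12}$$

If $|z_1|\ge m/10$, then $p_*\zeta\to0$ implies $|z_p|\ge m/20$ for $1\le p\le p_*$. In that case

$$\arg z_{p+1}=\arg z_p+\arg z_1+O(\zeta)\pmod{2\pi}.\tag{13}$$

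**Step 4: phases along a path.** Consider a path of adjacent good boxes. Let $\Lambda$ be the total variation of $\langle\mathbf N_B\rangle_{\phi_{p_*}}$ along it, summed over the three axes. Write $\hat{\mathbf v}_B=\mathbf v_B/|\mathbf v_B|$.

Suppose first that $|z_1|\ge m/10$ throughout, for a given axis. Each $z_p$ moves in small steps, so its argument can be followed continuously, and the multiple of $2\pi$ in (13) is constant. The net changes $\alpha_p$ of the arguments thus satisfy

$$\alpha_{p_*}=p_*\alpha_1+O(p_*\zeta).$$

Since $|\alpha_{p_*}|\le C\Lambda$, the azimuth of $\mathbf v_B$ about this axis changes by at most $C(\Lambda/p_*+\zeta)$.

In general, relabel the axes so that the third component of the initial $\hat{\mathbf v}_B$ is largest in modulus. Stop the path when $\hat{\mathbf v}_B$ first moves more than $1/10$ from its initial value. Until then, $|z_1|\ge m/10$ for both the first and second axes. The azimuths about these two axes determine $\hat{\mathbf v}_B$ there in a Lipschitz manner. Hence

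$$|\hat{\mathbf v}_{\rm end}-\hat{\mathbf v}_{\rm start}|\le C(\Lambda/p_*+\zeta).\tag{14}$$

If the right side is below $1/10$, the path is never stopped. Otherwise (14) holds for the whole path after increasing $C$.

**Step 5: choice of path.** For $i=n,\dots,n'$, choose a box $B_i$ uniformly in $[1,2^i]^2$, independently. Join consecutive boxes by a horizontal segment followed by a vertical one.

Let $\rho$ be the distance from the corner in units of boxes, and let $\rho_0=2^n/r$. The expected number of visits to a box or grid edge at distance $\rho$ is at most $C/\max(\rho,\rho_0)$. Thus the path meets a box that is not good with probability at most $CK^3r^{-0.05}$. By (4) and the Schwarz inequality,

$$\mathbb E\Lambda\le C\Big(\sum_{\rm edges}\max(\rho,\rho_0)^{-2}\Big)^{1/2}\le C\sqrt K.$$

Equation (14) now gives

$$\mathbb E|\hat{\mathbf v}_{B_n}-\hat{\mathbf v}_{B_{n'}}|\le CK^{-1/4},$$

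where $\hat{\mathbf v}_B$ is defined arbitrarily if $\mathbf v_B=0$.

The two boxes are independent, so both directions lie within $CK^{-1/4}$, in mean, of a single unit vector. The means of $\mathbf v_B$ over the two large squares therefore have length at least $m/3$, and their directions differ by at most $CK^{-1/4}$.

By (9), $\mathbf N_n$ and $\mathbf N_{n'}$ act on $\phi$ as these means, up to $r^{-1/4}$. This proves the first assertion for $\phi$, and the second with $m/4$ in place of $m/5$. Averaging over $\phi$ and undoing the rotations of Lemma 4 adds only errors that are negative powers of $r$. ∎

## VI. Bandwidth

*Proof of Proposition 1.* If it fails, there are $L\to\infty$ and unit vectors $\Psi,\Phi$ with $q_1(\Psi)\to0$, $q_2(\Phi)\to0$ and overlap bounded away from zero.

Take limits along a free ultrafilter. Let $\mathcal H$ be the Hilbert space of bounded sequences of vectors, modulo those whose norm tends to zero. Local operators act on $\mathcal H$, as do the contractions $U_a(\tau)=e^{-\tau(H_a-E_v)}$.

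Let $P_a$ be the strong limit of $U_a(\tau)$ as $\tau\to\infty$. It projects on the vectors fixed by $U_a(1)$, which are exactly those having a representative with $q_a\to0$. We shall show that $P_2P_1P_2=0$, which is the required contradiction.

**Sign rule.** Let $O,O'$ be local and conserve the total spin along $e$. For $\Psi$ in the range of $P_a$, with the modulus taken in the basis for $H_a$,

$$\langle\Psi,OP_bO'\Psi\rangle=\big\langle|\Psi|,OP_bO'|\Psi|\big\rangle.\tag{15}$$

To see this, write

$$U_b(\tau)=\int\frac{\tau\,dv}{\pi(v^2+\tau^2)}\,e^{iv(H_b-E_v)}.$$

On both $\Psi$ and $|\Psi|$, the operator $e^{iv(H_b-E_v)}O'$ acts as $e^{ivH_b}O'e^{-ivH_a}$. The difference $H_b-H_a$ is local. By the Lieb–Robinson bound [18], this operator is approximated in norm by conserving local operators, uniformly in $L$ and for bounded $v$. Now use (6), and let $\tau\to\infty$.

The first consequence is that, for every axis $e$ and every $\Psi$ in the range of $P_1$,

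$$\|P_2\sigma_s^e\Psi\|\ge\|P_2\Psi\|.\tag{16}$$

Indeed, by (15) we may take $\Psi$ nonnegative in the basis for $H_1$. Then $\sigma_s^e\Psi$ is, up to an overall sign, its modulus in the basis for $H_2$, where $U_2$ has nonnegative entries.

For the second consequence, note that in either Marshall basis $U_1$ and $\sigma_s^e$ are real, while $O_n=(\boldsymbol\sigma_s\times\mathbf N_n)^e$ is purely imaginary. All three conserve the spin along $e$. By (15), expectations in the range of $P_2$ are real for $\sigma_s^eP_1$ and imaginary for $O_nP_1$. Therefore

$$w^e\equiv P_2\sigma_s^eP_1P_2\ \text{ is Hermitian},\qquad P_2(O_nP_1+P_1O_n)P_2=0.\tag{17}$$

**The order parameter.** Take a large $n_0$ and put $n_{i+1}=\lfloor1.05n_i\rfloor$. Let $\mathbf n$ be a weak operator limit point of $\mathbf N_{n_i}$ on $\mathcal H$. It commutes with every local operator, and hence its components commute with one another.

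The bound $\|[N_n^\alpha,[H_a,N_n^\alpha]]\|\le C4^{-n}$ gives

$$\|(1-U_a(1))N_n^\alpha P_a\|\le C2^{-n}.$$

Thus $\mathbf n$ preserves the range of $P_a$. Being Hermitian, it commutes with $P_1$ and $P_2$.

Let $\Phi$ be a unit vector in the range of $P_2$. Since $\sum_in_i^{-1/4}<\infty$, Proposition 2 shows that $\mathbf g_{n_i}\Phi$ converges in norm to a limit $\boldsymbol\nu$, and that

$$\operatorname{Re}\langle\mathbf n\Phi,\boldsymbol\nu\rangle\ge m/5.$$

So $\mathbf n\Phi\ne0$. On the range of $P_2$, the joint spectral measure of $\mathbf n$ therefore has no weight at the origin.

**Orthogonality.** The limit of (17) is $\mathbf w\times\mathbf n=0$, where $\mathbf w$ commutes with $\mathbf n$. Thus $\mathbf w$ is parallel to $\mathbf n$.

Divide $\mathbb R^3\setminus\{0\}$ into finitely many cones of opening at most $\epsilon$. For each cone, choose $e$ perpendicular to one of its directions. On the corresponding spectral subspace, $\|w^e\|\le3\epsilon$. For $\Phi$ in that subspace and in the range of $P_2$, apply (16) to $P_1\Phi$:

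$$\|P_2P_1\Phi\|\le\|w^e\Phi\|\le3\epsilon\|\Phi\|.$$

Since $P_2P_1P_2$ commutes with the spectral projections of $\mathbf n$, its norm is at most $3\epsilon$. As $\epsilon$ is arbitrary, it vanishes. ∎

*Proof of the Theorem.* Use Proposition 1 with $\epsilon/4$. For vectors of any norm and energy, it implies

$$|\langle\Phi|\Psi\rangle|\le\tfrac\epsilon4\|\Phi\|\|\Psi\|+\delta^{-1/2}\left(q_1(\Psi)^{1/2}\|\Phi\|+q_2(\Phi)^{1/2}\|\Psi\|\right).$$

Write the hopping term of (1) as $tT$. Take a normalized one-hole state with exchange energy $J(E_v+q)$, and decompose it according to the position of the hole. All bonds are equivalent by symmetry. Summing the last inequality over ordered neighboring pairs, with the Schwarz inequality, gives

$$|\langle T\rangle|\le\epsilon+8\sqrt{q/\delta}.\tag{18}$$

Hence

$$\langle H\rangle-JE_v\ge Jq-\epsilon t-8t\sqrt{q/\delta}\ge-\epsilon t-\frac{16t^2}{\delta J},$$

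which is the lower bound in (2).

For the upper bound, form the Bloch sum of momentum $\mathbf k$ from a static-hole ground state. Its terms are orthogonal because the hole positions differ. After normalization it has $q=0$, so (18) gives $E(\mathbf k)\le JE_v+\epsilon t$. ∎

At fixed $L\ge L_\epsilon$, (2) bounds the coefficient of $t$ in the bandwidth by $2\epsilon$. That coefficient therefore tends to zero with increasing system size, which is the vanishing conjectured in Ref. [7]. Equation (2) also shows that every nonconstant Fourier coefficient of the dispersion, including $a_{11}$ and $a_{20}$ of Ref. [5], is $o(t)$ in the bulk.

The argument uses compactness and gives no explicit $C_\epsilon$ or $L_\epsilon$. It does not prove the expected law $W\propto t^2/J$, locate the band minimum, or address large $t/J$ or the three-site terms.
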